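\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{a4wide}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\Ns}{\mathbb N^{*}}
\newcommand{\G}{\mathcal G}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Def*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Coarse Ricci curvature implies displacement convexity]
{Coarse Ricci curvature implies displacement convexity on bipartite graphs
\\
\footnotesize
Or: When do the two discrete Ricci curvatures agree?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a reversible random walk with constant holding probability on a
graph with no cycle of length $3$ or $5$, for instance a bipartite graph.
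We prove that a lower bound $K\geq0$ on its coarse Ricci curvature implies
displacement convexity of entropy along $W_2$-optimal couplings, and a
curved Brunn--Minkowski inequality, with the same constant $K$. On an
arbitrary graph this remains true after an explicit correction for short
odd cycles, which cannot be omitted, and nonnegative coarse sectional
curvature always implies displacement convexity. The converse implication
fails in general but holds in a natural class of regular graphs. These
results answer a question of Ollivier and Villani.
\end{abstract}

\maketitle

\section*{Introduction}

On a complete Riemannian manifold with Ricci curvature at least $K$, the
set $M_t$ of $t$-midpoints of two compact sets $A$ and $B$ satisfies, for
$K\geq 0$,
\[
\ln\operatorname{vol}M_t\geq(1-t)\ln\operatorname{vol}A
+t\ln\operatorname{vol}B+\frac K2\,t(1-t)\,d(A,B)^2 .
\]
This curved Brunn--Minkowski inequality \cite{CMS01,CMS06} follows from
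the convexity of entropy along optimal transport, which Lott and Villani
\cite{LV09} and Sturm \cite{Stu06} turned into a definition of Ricci
bounds. A second definition, Ollivier's coarse Ricci curvature
\cite{Oll09}, asks that one step of a random walk contract transportation
distances. On manifolds both recover the usual Ricci bounds
\cite{RS05,Oll09}.

On graphs they look very different. Coarse Ricci curvature is a small
linear program attached to each edge, and it has been computed in many
examples. Displacement convexity quantifies over all pairs of measures and
is much harder to check. Ollivier asked how the two are related
\cite{Oll10}. Ollivier and Villani \cite{OV12} took up the question on the
hypercube $\{0,1\}^N$. They proved a Brunn--Minkowski inequality at
$t=1/2$ whose curvature term has the same order $1/N$ as coarse Ricci
curvature. They left displacement convexity open, and pointed out that no
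implication between the two notions had been established or ruled out (see
also \cite{Yan17}).

We show that the agreement they observed is a general fact. On every
bipartite graph, for walks with constant holding probability, coarse Ricci
curvature at least $K\geq 0$ implies displacement convexity with constant
$K$, for all $t$. No symmetry, product structure or degree bound is
needed. On general graphs the implication is false, and the only
obstructions are cycles of length $3$ and $5$ and variations of the
holding probability.

The proof is short. Curvature allows one piece of a random geodesic to be
slid along the rest, with control on its entropy. We choose a random
geodesic whose last piece has the least possible entropy, slide this piece
to the front, and slide it back. Its entropy cannot have decreased, and
this turns out to be the convexity inequality.

\section{Statement of results}

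\subsection{Brunn--Minkowski inequality on graphs.}

Throughout, $X$ is a connected, locally finite graph with graph distance
$d$. We write $x\sim y$ for adjacency and $N(x)$ for the set of neighbors
of $x$. A \emph{walk} on $X$ is a Markov kernel $P$, reversible with
respect to a positive measure $m$, such that for $x\neq y$ we have
$P(x,y)>0$ if and only if $x\sim y$. The number $P(x,x)\geq0$ is the
\emph{holding probability} at $x$. On a regular graph the standard example
is the \emph{ball walk}: $P_x:=P(x,\cdot)$ is uniform on
$\{x\}\cup N(x)$, and $m$ is the counting measure.

Let $W_p$ be the $L^p$ Wasserstein distance associated with $d$. The
\emph{coarse Ricci curvature} of an edge $x\sim y$ is
\[
\kappa(x,y):=1-W_1(P_x,P_y).
\]
For $0<t<1$, a \emph{$t$-midpoint} of $a$ and $b$ is a vertex $z$ such
that
\[
d(a,z)+d(z,b)=d(a,b),\qquad |d(a,z)-t\,d(a,b)|<1 .
\]
For $t=1/2$ these are the midpoints of \cite{OV12}.

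\begin{Thm}\label{thm:BM}
Assume that $X$ has no cycle of length $3$ or $5$, that the holding
probability is constant, and that $\kappa(x,y)\geq K\geq0$ on every edge.
Let $A,B\subset X$ be finite and nonempty, let $0<t<1$, and let $M_t$ be
the set of $t$-midpoints of the pairs in $A\times B$. Then
\begin{equation}\label{eq:BM}
\ln m(M_t)\geq(1-t)\ln m(A)+t\ln m(B)
+\frac K2\,t(1-t)\,d(A,B)\bigl(d(A,B)-1\bigr).
\end{equation}
\end{Thm}

For the ball walk on $\{0,1\}^N$ the theorem applies with $K=2/(N+1)$.
This example shows that the constant in \eqref{eq:BM} cannot be improved
by more than a factor $2$. Indeed, let $A$ and $B$ consist of the points
with at most $N/2-r$ and at least $N/2+r$ ones, where $r=N^{2/3}$. Both
sets have density $\exp(-(2+o(1))r^2/N)$, so \eqref{eq:BM} at $t=1/2$
forces $K\leq(4+o(1))/N$.

\subsection{Entropy of midpoints on graphs.}

For a finitely supported probability measure $\mu$ on $X$, put
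\[
H(\mu):=\sum_x\mu(x)\ln\frac{\mu(x)}{m(x)} .
\]

\begin{Def*}
Let $K\geq0$. We say that $(X,d,m)$ is \emph{$K$-displacement convex} if,
for all finitely supported probability measures $\mu_0,\mu_1$ and all
$0<t<1$, there is a random triple $(a,z,b)$ such that $(a,b)$ is a
$W_2$-optimal coupling of $\mu_0$ and $\mu_1$, the vertex $z$ is a
$t$-midpoint of $a$ and $b$, and the law $\mu_t$ of $z$ satisfies
\begin{equation}\label{eq:DC}
H(\mu_t)\leq(1-t)H(\mu_0)+tH(\mu_1)
-\frac K2\,t(1-t)\,\E\bigl[d(a,b)\bigl(d(a,b)-1\bigr)\bigr].
\end{equation}
\end{Def*}

The expectation in \eqref{eq:DC} is at least $W_2^2-W_2$, where
$W_2=W_2(\mu_0,\mu_1)$. It cannot be replaced with $W_2^2$ when $K>0$.
To see this, let $\mu_0=m$ be a probability measure on a finite graph, and
obtain $\mu_1$ by moving a mass $\varepsilon$ across an edge. Then
$W_2^2=\varepsilon$, whereas $H(\mu_1)=O(\varepsilon^2)$ and
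$H(\mu_t)\geq0$.

To treat arbitrary graphs we measure the weight of short odd cycles. For
an ordered pair $x\sim y$, let $O(x,y)$ be the set of
$z\in N(x)\setminus\{y\}$ such that the path $z,x,y$ lies on a cycle of
length $3$ or $5$, and set
\[
\tau(x,y):=P\bigl(x,O(x,y)\bigr)+P(x,x)-P(y,y).
\]
Following \cite{Oll10}, the walk has \emph{nonnegative sectional
curvature} if, for all $x\sim y$, the measures $P_x$ and $P_y$ have a
coupling under which the distance is almost surely at most $1$.

\begin{Thm}\label{thm:main}
Let $K\geq0$. The space $(X,d,m)$ is $K$-displacement convex in each of
the following cases.
\begin{enumerate}
\item[(a)] $X$ has no cycle of length $3$ or $5$, the holding probability
is constant, and $\kappa(x,y)\geq K$ for all $x\sim y$.
\item[(b)] $X$ is arbitrary, and $\kappa(x,y)\geq K+\tau(x,y)$ for all
ordered pairs $x\sim y$.
\item[(c)] $X$ is arbitrary, the walk has nonnegative sectional curvature,
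and $K=0$.
\end{enumerate}
\end{Thm}

Case (a) is the case $\tau=0$ of (b). Case (c) is a discrete counterpart
of Petrunin's theorem on Alexandrov spaces \cite{Pet11}. By the usual
arguments, each of these local conditions yields functional inequalities
with quadratic cost.

\begin{Cor}\label{cor:func}
In each case of Theorem~\ref{thm:main}, inequality \eqref{eq:BM} holds,
and so do the following.
\begin{enumerate}
\item[(i)] Let $0<t<1$ and let $f,g,u\geq0$, with $f$ and $g$ finitely
supported. If
\[
u(z)\geq f(a)^{1-t}g(b)^t\,e^{-\frac K2t(1-t)d(a,b)(d(a,b)-1)}
\]
whenever $z$ is a $t$-midpoint of $a$ and $b$, then
$\int u\,dm\geq(\int f\,dm)^{1-t}(\int g\,dm)^t$.
\item[(ii)] If $X$ is finite, $m$ is a probability measure and $K>0$, then
every probability measure $\mu$ satisfies
$W_2(\mu,m)^2-W_2(\mu,m)\leq\frac2K H(\mu)$.
\end{enumerate}
\end{Cor}

The next two statements complete the comparison.

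\begin{Prop}\label{prop:counter}
Theorem~\ref{thm:BM} becomes false if one allows triangles, or cycles of
length $5$, or a nonconstant holding probability. In the other direction,
there is a walk with constant holding probability on a bipartite graph
which is $K$-displacement convex for some $K>0$ and has an edge of
negative coarse Ricci curvature.
\end{Prop}

\begin{Thm}\label{thm:equiv}
Let $X$ be a regular graph with no cycle of length $3$ or $5$, in which
any two distinct vertices have at most two common neighbors. For the ball
walk, the following are equivalent:
\begin{enumerate}
\item[(i)] $\kappa\geq0$ on every edge;
\item[(ii)] $X$ is $0$-displacement convex;
\item[(iii)] \eqref{eq:BM} holds with $K=0$ and $t=1/2$, for all $A$ and
$B$.
\end{enumerate}
The three statements remain equivalent if, in each of them, the bound $0$
is replaced with ``some $K>0$''.
\end{Thm}

\subsection{Limitations and open questions.}

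Our displacement convexity is of the weak type. The proof selects the
optimal coupling and the law of the midpoint, the latter need not be
uniform, and both may depend on $t$. Some freedom of choice is necessary,
since Yancey \cite{Yan17} showed that the strong form fails on the
hypercube.

We do not know whether the constant $K$ in case (a) can be raised to
$(2-o(1))K$ as $K\to0$. Nor do we know whether, in the presence of
triangles, nonnegative sectional curvature and $\kappa\geq K>0$ together
give a positive curvature term.

Finally, our inequalities contain no dimension. Graphs of bounded degree
with $\kappa\geq0$ were recently shown to have polynomial growth
\cite{Pol26}. It is natural to ask whether the bipartite ones satisfy, at
large scales, a Brunn--Minkowski inequality with an exponent depending
only on the degree.

\section{The two curvatures on graphs}

\subsection{Displacement convexity: earlier work.}

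Bonciocat and Sturm \cite{BS09} defined rough curvature bounds through
approximate midpoints, and proved that these bounds pass to compact
scaling limits. On a finite graph, \eqref{eq:DC} gives their bound $K$ at
scale $1$, because $d(d-1)\geq(d-1)_+^2$ and $z$ is within $1$ of the
exact position. For midpoints on actual geodesics, see \cite{OV12,Yan17}
for the hypercube, \cite{NNS15} for the symmetric group, and
\cite{GRST21} for $\mathbb Z$.

Another line of work spreads the intermediate point binomially along the
geodesic \cite{GRST14,Hil14,Leo16,Sam22}. In that setting Rapaport and
Samson \cite{RaS23} derive convexity from a nonlinear criterion on balls
of radius $2$, which is not a bound on coarse Ricci curvature. The
entropic curvature of Erbar and Maas \cite{EM12} uses a different metric
on measures, and can behave quite differently from coarse Ricci curvature
\cite{KLMP24}.

The results closest in spirit to Theorem~\ref{thm:main} are those of
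M\"unch \cite{Mun23} and of Caputo, M\"unch and Salez \cite{CaMS24}. They
show that coarse Ricci curvature, together with nonnegative sectional
curvature, controls the decay of entropy along the walk. In the
continuous setting, convexity is deduced from contraction through the
gradient flow structure of the heat equation \cite{AGS15}; we do not use
such a structure.

Two ideas below come from this literature. Exchanging two pieces of a
geodesic generalizes the crossovers of \cite{OV12}. Minimizing a relative
entropy over random paths, and using the Markov property of minimizers,
is familiar from Schr\"odinger bridges \cite{Leo16,Sam22}.

\subsection{Coarse Ricci curvature and matchings.}

It is known that coarse Ricci curvature on graphs is governed by matchings
between neighborhoods (see for instance \cite{BM15}). We isolate the
property we need.

Let $c$ be a positive symmetric function on the edges, and put
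$Q(x,y):=c(x,y)/m(x)$ for $x\sim y$. The restriction of $P$ to the edges
is of this form. For $x\sim y$, let $F(x,y)$ be the set of neighbors of
$y$ at distance $2$ from $x$. Write $N(W):=\bigcup_{w\in W}N(w)$. We say
that $Q$ satisfies the \emph{matching condition} with constant $K$ if
\begin{equation}\label{eq:hall}
Q(y,W)\leq e^{-K/2}\,Q\bigl(x,N(x)\cap N(W)\bigr)
\qquad\text{for all }x\sim y\text{ and }W\subset F(x,y).
\end{equation}

\begin{Lem}\label{lem:hall}
In each case of Theorem~\ref{thm:main}, $Q=P$ satisfies \eqref{eq:hall}.
\end{Lem}

\begin{proof}
Let $W\subset F(x,y)$ be nonempty and let $Z:=N(x)\cap N(W)$. In case (c),
whenever the coupled step from $y$ lands in $W$, the step from $x$ lands
within distance $1$ of both $x$ and $W$, hence in $Z$. So
$P(y,W)\leq P(x,Z)$.

In case (b), consider the $1$-Lipschitz function $f:=d(\cdot,W)$. We have
$f(y)=1$ and $f(x)=2$. On $N(x)$, the function $f$ equals $1$ on $Z$,
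equals $2$ on some set $Z'$, and equals $3$ elsewhere. Let $z\in Z'$ and
choose a path $z,v,w$ with $w\in W$. If $v=y$ then $z,x,y$ is a triangle,
and otherwise $z,x,y,w,v$ is a cycle of length $5$. Hence
$Z'\subset O(x,y)$. On $N(y)$, the function $f$ vanishes on $W$ and is at
most $2$ elsewhere. Therefore
\begin{align*}
\textstyle\int f\,dP_x&=3-P(x,x)-2P(x,Z)-P(x,Z'),\\
\textstyle\int f\,dP_y&\leq2-P(y,y)-2P(y,W).
\end{align*}
The first integral minus the second is at most $1-\kappa(x,y)$. Since
$P(x,Z)\leq1$, this gives
\[
P(y,W)\leq P(x,Z)-\tfrac12\bigl(\kappa(x,y)-\tau(x,y)\bigr)
\leq\bigl(1-\tfrac K2\bigr)P(x,Z)\leq e^{-K/2}P(x,Z).\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} is thus a consequence of the following statement,
in which $Q$ need not come from the given walk.

\begin{Thm}\label{thm:hall}
If some $Q$ satisfies \eqref{eq:hall} with $K\geq0$, then $(X,d,m)$ is
$K$-displacement convex.
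\end{Thm}

We fix such a $Q$ in Sections~\ref{sec:transport} to~\ref{sec:t}.

\section{Parallel transport of random paths}\label{sec:transport}

A \emph{path} of length $|\beta|=k\geq0$ is a sequence
$\beta=(\beta_0,\dots,\beta_k)$ of successively adjacent vertices. It is a
\emph{geodesic} if $d(\beta_0,\beta_k)=k$. Concatenation is written
$\alpha\beta$. Put $Q(\beta):=\prod_{i=1}^kQ(\beta_{i-1},\beta_i)$. Since
$c$ is symmetric, the weight $m(\beta_0)Q(\beta)$ is unchanged when
$\beta$ is reversed.

All random paths below take finitely many values, and their length may be
random. The \emph{entropy} of a random path $\beta$ is
\[
H(\beta):=\sum_g\Pr(\beta=g)\,\ln\frac{\Pr(\beta=g)}{m(g_0)\,Q(g)} .
\]
It is invariant under reversal. For a random vertex, seen as a path of
length $0$, it is the entropy of its law as defined earlier.

\begin{Prop}[Sliding a path]\label{prop:slide}
Let $\alpha$ be a random path from $x$ to $y$, and $\beta$ a random path
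starting at $y$ (the vertices $x,y$ are random too). Assume that
$\alpha\beta$ is a geodesic, and that $\alpha$ and $\beta$ are
conditionally independent given $y$. Then, using extra randomness, one can
construct a geodesic $\beta'\alpha'$ with the same endpoints as
$\alpha\beta$, such that $|\beta'|=|\beta|$, $|\alpha'|=|\alpha|$ and
\begin{equation}\label{eq:slide}
H(\beta')-H(x)\leq H(\beta)-H(y)-\frac K2\,\E\bigl[|\alpha|\,|\beta|\bigr].
\end{equation}
\end{Prop}

\begin{proof}
We slide an edge along an edge, then a path along a path, and then
estimate the entropy.

\smallskip\noindent\emph{Edges.}
Let $u\sim v$. Put a supply $Q(v,w)$ at each $w\in F(u,v)$ and a capacity
$e^{-K/2}Q(u,z)$ at each $z\in N(u)$, and allow shipping from $w$ to $z$
when $w\sim z$. By \eqref{eq:hall} and the weighted form of Hall's theorem
(that is, max-flow min-cut), all the supply can be shipped. So there are
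probability measures $T_{uv}(w,\cdot)$ on $N(u)\cap N(w)$, for
$w\in F(u,v)$, such that
\begin{equation}\label{eq:edge}
\sum_{w\in F(u,v)}Q(v,w)\,T_{uv}(w,z)\leq e^{-K/2}Q(u,z)
\qquad\text{for all }z\in N(u).
\end{equation}
We set $T_{uv}(w,z):=0$ in all other cases.

\smallskip\noindent\emph{Paths.}
In this step $\alpha$ is a fixed geodesic from $x$ to $y$. Let
$B(\alpha,k)$ be the set of paths $\beta$ of length $k$ from $y$ such that
$\alpha\beta$ is a geodesic. We claim that there is a Markov kernel
$T_\alpha$, from $B(\alpha,k)$ to the paths of length $k$ starting at $x$,
such that $T_\alpha(\beta,\beta')>0$ implies
$d(\beta_k,\beta'_k)\leq|\alpha|$, and
\begin{equation}\label{eq:path}
\sum_{\beta\in B(\alpha,k)}Q(\beta)\,T_\alpha(\beta,\beta')
\leq e^{-K|\alpha|k/2}\,Q(\beta')\qquad\text{for all }\beta'.
\end{equation}

If $|\alpha|=0$, take the identity. If $|\alpha|=1$, set $\beta'_0:=x$ and
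draw $\beta'_i$ from $T_{\beta'_{i-1}\beta_{i-1}}(\beta_i,\cdot)$ for
$i=1,\dots,k$. This is well defined. Indeed $\beta'_{i-1}\sim\beta_{i-1}$
by induction, and $d(\beta'_{i-1},\beta_i)=2$ because $d(x,\beta_i)=i+1$
while $d(x,\beta'_{i-1})\leq i-1$. The left side of \eqref{eq:path} is at
most
\[
\sum_{\beta_1,\dots,\beta_k}\ \prod_{i=1}^k
Q(\beta_{i-1},\beta_i)\,T_{\beta'_{i-1}\beta_{i-1}}(\beta_i,\beta'_i).
\]
Summing over $\beta_k$, then $\beta_{k-1}$, and so on, and applying
\eqref{eq:edge} each time, we get \eqref{eq:path}.

If $|\alpha|>1$, write $\alpha=\alpha^\circ e$, where $e$ is the last
edge, and draw $\beta^\circ$ from $T_e(\beta,\cdot)$. The path
$\alpha^\circ\beta^\circ$ has length $|\alpha|+k-1$ and ends at a neighbor
of $\beta_k$. Since $d(x,\beta_k)=|\alpha|+k$, it is a geodesic. So we may
define $T_\alpha:=T_eT_{\alpha^\circ}$, and the claim follows by
induction.

\smallskip\noindent\emph{Entropy.}
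Now let $\alpha,\beta$ be random as in the statement. Draw $\beta'$ from
$T_\alpha(\beta,\cdot)$, and let $\alpha'$ be a shortest path from the end
of $\beta'$ to the end of $\beta$. Then $|\alpha'|\leq|\alpha|$. Since
$\alpha\beta$ is a geodesic, equality holds and $\beta'\alpha'$ is a
geodesic.

Let $p$ and $p'$ be the conditional laws of $\beta$ and $\beta'$ given
their respective starting points. Then
\[
H(\beta)-H(y)=\E\ln\frac{p(\beta)}{Q(\beta)},\qquad
H(\beta')-H(x)=\E\ln\frac{p'(\beta')}{Q(\beta')} .
\]
So \eqref{eq:slide} says that $\E\ln\Xi\leq0$, where
\[
\Xi:=\frac{p'(\beta')}{Q(\beta')}\,\frac{Q(\beta)}{p(\beta)}\,
e^{K|\alpha||\beta|/2}.
\]
By conditional independence, the law of $(\beta,\beta')$ given $\alpha$ is
$p(\beta)T_\alpha(\beta,\beta')$. Hence, by \eqref{eq:path},
\[
\E[\Xi\mid\alpha]\leq\sum_{\beta'}\frac{p'(\beta')}{Q(\beta')}\,
e^{K|\alpha||\beta'|/2}\sum_{\beta\in B(\alpha,|\beta'|)}
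Q(\beta)T_\alpha(\beta,\beta')\leq\sum_{\beta'}p'(\beta')=1,
\]
where $\beta'$ ranges over the paths starting at $x$. Jensen's inequality
concludes the proof.
\end{proof}

\section{Midpoints at a fixed distance}\label{sec:fixed}

The main idea is easiest to see when $t=1/2$ and some optimal coupling of
$\mu_0$ and $\mu_1$ moves all the mass by the same distance $2k$. This
section is not needed for the general proof.

Any random path of length $2k$ from $\mu_0$ to $\mu_1$ is then a geodesic
with optimally coupled endpoints. Among these random paths, choose one
whose second half $\beta$ has minimal entropy, and let $z$ be its
midpoint. After resampling the first half given $z$, we may assume that
the two halves are conditionally independent.
Proposition~\ref{prop:slide} gives a new random path, with first half
$\beta'$ and midpoint $z'$, such that
\[
H(\beta')-H(\mu_0)\leq H(\beta)-H(z)-Kk^2/2 .
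\]
Resample its second half given $z'$, and apply
Proposition~\ref{prop:slide} to the reversed path. This gives a third
random path, whose second half $\beta''$ satisfies
\[
H(\beta'')-H(\mu_1)\leq H(\beta')-H(z')-Kk^2/2 .
\]
By minimality $H(\beta'')\geq H(\beta)$. Adding the two inequalities, we
find
\[
\tfrac12\bigl(H(z)+H(z')\bigr)\leq
\tfrac12\bigl(H(\mu_0)+H(\mu_1)\bigr)-\frac K8\,(2k)^2 ,
\]
so one of $z$ and $z'$ is the required midpoint.

\section{Geodesics of variable length}\label{sec:variable}

In general the length of the geodesic is random, and the resampling step
requires some care. Fix finitely supported $\mu_0,\mu_1$ and a
$W_2$-optimal coupling between them. Let $\lambda$ be the law of the
distance under this coupling. Let $\G$ be the set of laws of random paths
$\gamma$ whose starting point has law $\mu_0$, whose endpoint has law
$\mu_1$, and whose length has law $\lambda$. We write $\gamma\in\G$ for
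short.

Only finitely many paths are involved, so $\G$ is compact, and it is
nonempty. Every $\gamma\in\G$ satisfies
$\E|\gamma|^2=W_2(\mu_0,\mu_1)^2$. Hence $\gamma$ is almost surely a
geodesic, and its endpoints are optimally coupled.

We need a way to mark a point on paths of all lengths at once. For
$I\subset\Ns=\{1,2,\dots\}$, put
\[
n_I(\ell):=\#\bigl(I\cap\{1,\dots,\ell\}\bigr),\qquad
\gamma[I]:=\gamma_{n_I(|\gamma|)} .
\]
Thus $\gamma[\emptyset]$ is the starting point and $\gamma[\Ns]$ is the
endpoint. For $I\subset J$, let $\gamma[I,J]$ be the portion of $\gamma$
between $\gamma[I]$ and $\gamma[J]$. Its length is
$n_{J\setminus I}(|\gamma|)$.

\begin{Lem}[Regluing]\label{lem:glue}
Let $\gamma\in\G$ and $I\subset\Ns$. There is $\tilde\gamma\in\G$ such
that, whenever $U\subset I\subset V$, the paths $\tilde\gamma[U,I]$ and
$\tilde\gamma[I,V]$ have the same laws as $\gamma[U,I]$ and $\gamma[I,V]$
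respectively, and are conditionally independent given $\tilde\gamma[I]$.
\end{Lem}

\begin{proof}
Draw $z$ with the law of $\gamma[I]$. Given $z$, draw $\gamma^1$ and
$\gamma^2$ independently from the law of $\gamma$ conditioned on
$\gamma[I]=z$. Define
$\tilde\gamma:=\gamma^1[\emptyset,I]\,\gamma^2[I,\Ns]$.

Fix $z$. Among the paths charged by this conditional law, take a shortest
one and a longest one, of lengths $\ell\leq\ell'$. The point $z$ cuts them
into pieces of lengths $j,k$ and $j',k'$ respectively. Exchanging their
endpoints cannot lower the cost of an optimal coupling, so
\[
(j+k)^2+(j'+k')^2\leq(j+k')^2+(j'+k)^2,
\]
that is, $(j'-j)(k'-k)\leq0$. Let $\Lambda:=\{\ell+1,\dots,\ell'\}$. We
have $j'-j=\#(\Lambda\cap I)$ and $k'-k=\#(\Lambda\setminus I)$, so one of
these two numbers is zero.

If $\Lambda\cap I=\emptyset$, then $n_U$ is constant on $[\ell,\ell']$ for
every $U\subset I$, and $|\tilde\gamma|=|\gamma^2|$. Otherwise
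$\Lambda\subset I$. Then $n_{V\setminus I}$ is constant on $[\ell,\ell']$
for every $V\supset I$, and $|\tilde\gamma|=|\gamma^1|$. In both cases
\[
\tilde\gamma[U,I]=\gamma^1[U,I],\qquad\tilde\gamma[I,V]=\gamma^2[I,V]
\qquad(U\subset I\subset V).
\]
Which case occurs depends only on $z$. So $|\tilde\gamma|$ has law
$\lambda$, and all the assertions follow.
\end{proof}

\begin{Prop}[Sliding back and forth]\label{prop:exchange}
Let $U,I,J\subset\Ns$ be pairwise disjoint, with union $V$. For every
$\gamma\in\G$ there are $\gamma^1,\gamma^2\in\G$ such that
\[
H\bigl(\gamma^1[U\cup I]\bigr)+H\bigl(\gamma^2[U\cup J]\bigr)
\leq H\bigl(\gamma[U]\bigr)+H\bigl(\gamma[V]\bigr)-Ks,
\]
where $s:=\sum_\ell\lambda(\ell)\,n_I(\ell)\,n_J(\ell)$.
\end{Prop}

\begin{proof}
Let $\G'$ be the set of $\gamma'\in\G$ such that $\gamma'[U]$ and
$\gamma'[V]$ have the same laws as $\gamma[U]$ and $\gamma[V]$
respectively. It is compact and nonempty. It is preserved by regluing at
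$U\cup I$ or at $U\cup J$. It is also preserved when the portion
$\gamma'[U,V]$ is replaced with a path of the same length and endpoints.

Choose $\gamma^1\in\G'$ minimizing the continuous function
$H(\gamma^1[U\cup I,V])$. By Lemma~\ref{lem:glue} we may assume that
\[
\alpha:=\gamma^1[U,U\cup I]\qquad\text{and}\qquad
\beta:=\gamma^1[U\cup I,V]
\]
are conditionally independent given $\gamma^1[U\cup I]$. Their lengths are
$n_I(|\gamma^1|)$ and $n_J(|\gamma^1|)$. Replace $\alpha\beta$ with the
path $\beta'\alpha'$ of Proposition~\ref{prop:slide}. We obtain
$\gamma^2\in\G'$ with $\gamma^2[U,U\cup J]=\beta'$, and
\begin{equation}\label{eq:forth}
H\bigl(\gamma^2[U,U\cup J]\bigr)-H\bigl(\gamma[U]\bigr)
\leq H\bigl(\gamma^1[U\cup I,V]\bigr)-H\bigl(\gamma^1[U\cup I]\bigr)
-\frac{Ks}2 .
\end{equation}

Reglue $\gamma^2$ at $U\cup J$, which does not change the left side of
\eqref{eq:forth}. Now apply Proposition~\ref{prop:slide} with the reverse
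of $\gamma^2[U\cup J,V]$ as first path and the reverse of
$\gamma^2[U,U\cup J]$ as second path. Reverse the result and substitute it
for $\gamma^2[U,V]$. We obtain $\gamma^3\in\G'$ in which the transported
path, reversed, is $\gamma^3[U\cup I,V]$. Since entropy is invariant under
reversal,
\begin{equation}\label{eq:back}
H\bigl(\gamma^3[U\cup I,V]\bigr)-H\bigl(\gamma[V]\bigr)
\leq H\bigl(\gamma^2[U,U\cup J]\bigr)-H\bigl(\gamma^2[U\cup J]\bigr)
-\frac{Ks}2 .
\end{equation}
Add \eqref{eq:forth} and \eqref{eq:back}, and use
$H(\gamma^3[U\cup I,V])\geq H(\gamma^1[U\cup I,V])$.
\end{proof}

We absorb the curvature term by defining
\[
h(I):=\min_{\gamma\in\G}H\bigl(\gamma[I]\bigr)
+\frac K2\sum_\ell\lambda(\ell)\,n_I(\ell)\bigl(\ell-n_I(\ell)\bigr).
\]
Note that $h(\emptyset)=H(\mu_0)$ and $h(\Ns)=H(\mu_1)$.

\begin{Cor}\label{cor:h}
If $I\cap J=\emptyset$ or $I\cup J=\Ns$, then
\[
h(I)+h(J)\leq h(I\cap J)+h(I\cup J).
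\]
\end{Cor}

\begin{proof}
One of $H(\gamma[I\cap J])$ and $H(\gamma[I\cup J])$ does not depend on
$\gamma\in\G$, so a single $\gamma$ minimizes both. Apply
Proposition~\ref{prop:exchange} to this $\gamma$ and to the sets
$I\cap J$, $I\setminus J$, $J\setminus I$. The curvature terms cancel,
because $q(n):=n(\ell-n)$ satisfies
\[
q(u+i)+q(u+j)-q(u)-q(u+i+j)=2ij.\qedhere
\]
\end{proof}

\section{Entropy of $t$-midpoints}\label{sec:t}

We can now prove Theorem~\ref{thm:hall}, and with it
Theorem~\ref{thm:main}. For $t=1/2$ it would be enough to apply
Corollary~\ref{cor:h} to the odd and the even integers. For general $t$ we
use the rotation of the circle by $t$.

Let $\{\cdot\}$ denote the fractional part. For $0\leq\theta<1$, put
\[
I_\theta:=\bigl\{n\in\Ns:\{nt-\theta\}<t\bigr\},\qquad
R_\theta:=\bigl\{n\in\Ns:\{nt\}\geq\theta\bigr\}.
\]
If $\theta<1-t$, then $R_\theta$ is the disjoint union of $I_\theta$ and
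$R_{\theta+t}$. If $\theta\geq1-t$, then $I_\theta$ and $R_{\theta+t-1}$
have union $\Ns$ and intersection $R_\theta$. So Corollary~\ref{cor:h}
gives
\[
h(I_\theta)+h\bigl(R_{\{\theta+t\}}\bigr)\leq h(R_\theta)+
\begin{cases}
H(\mu_0)&\text{if }\theta<1-t,\\
H(\mu_1)&\text{if }\theta\geq1-t.
\end{cases}
\]
As $\lambda$ has finite support, all terms are step functions of $\theta$.
We integrate over $\theta$. The terms involving $R$ cancel by rotation
invariance, and we are left with
\begin{equation}\label{eq:int}
\int_0^1h(I_\theta)\,d\theta\leq(1-t)H(\mu_0)+tH(\mu_1).
\end{equation}

An integer $n$ lies in $I_\theta$ exactly when
$\lfloor nt-\theta\rfloor-\lfloor(n-1)t-\theta\rfloor=1$. Hence, for
$0<\theta<1$,
\[
n_{I_\theta}(\ell)=\lfloor t\ell+1-\theta\rfloor ,
\]
which differs from $t\ell$ by less than $1$. For uniform $\theta$ this
variable has mean $t\ell$ and takes at most two consecutive values. It
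therefore has the least variance among integer-valued variables with that
mean. Comparing with the binomial law, its variance is at most
$t(1-t)\ell$. It follows that
\begin{equation}\label{eq:var}
\int_0^1n_{I_\theta}(\ell)\bigl(\ell-n_{I_\theta}(\ell)\bigr)\,d\theta
\geq t(1-t)\,\ell(\ell-1).
\end{equation}

Draw $\theta$ uniformly, then draw $\gamma$ from a law in $\G$ that attains
the minimum in $h(I_\theta)$; finitely many such laws suffice. Let $a$ and
$b$ be the endpoints of $\gamma$, and let $z:=\gamma[I_\theta]$. Then
$(a,b)$ is a $W_2$-optimal coupling, $d(a,b)$ has law $\lambda$, and $z$
is a $t$-midpoint of $a$ and $b$. By convexity of $H$ and \eqref{eq:var},
the law $\mu_t$ of $z$ satisfies
\[
H(\mu_t)+\frac K2\,t(1-t)\,\E\bigl[d(a,b)(d(a,b)-1)\bigr]
\leq\int_0^1h(I_\theta)\,d\theta .
\]
Together with \eqref{eq:int}, this is \eqref{eq:DC}, and
Theorem~\ref{thm:hall} is proved.

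\begin{proof}[Proof of Theorem~\ref{thm:BM} and Corollary~\ref{cor:func}]
Let $\mu_0$ and $\mu_1$ be the normalized restrictions of $m$ to $A$ and
$B$. Then $H(\mu_0)=-\ln m(A)$ and $H(\mu_1)=-\ln m(B)$. Since $\mu_t$ is
supported in $M_t$, we have $H(\mu_t)\geq-\ln m(M_t)$. So \eqref{eq:DC}
implies \eqref{eq:BM}.

For (i), we may assume that $f$ and $g$ are not identically zero. Take
$\mu_0$ and $\mu_1$ proportional to $fm$ and $gm$. By Jensen's inequality,
the hypothesis on $u$, and \eqref{eq:DC},
\begin{align*}
\ln\textstyle\int u\,dm&\geq\E\ln u(z)-H(\mu_t)\\
&\geq(1-t)\bigl(\E\ln f(a)-H(\mu_0)\bigr)+t\bigl(\E\ln g(b)-H(\mu_1)\bigr)\\
&=(1-t)\ln\textstyle\int f\,dm+t\ln\int g\,dm .
\end{align*}
For (ii), take $\mu_0=\mu$ and $\mu_1=m$ in \eqref{eq:DC}. Use
$H(\mu_t)\geq0$, divide by $1-t$, and let $t\to1$.
\end{proof}

\section{Examples and counterexamples}

\subsection{Regular graphs.}

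Let $X$ be regular of degree $D\geq2$, with the counting measure, and take
$c=1$. Suppose that for all $x\sim y$ the set $F(x,y)$ can be matched,
along edges, into $N(x)\setminus\{y\}$. Since $y$ is adjacent to every
point of $F(x,y)$, each nonempty $W\subset F(x,y)$ has at least $\#W+1$
neighbors in $N(x)$. As $\#W\leq D-1$, Theorem~\ref{thm:hall} applies with
$K=2\ln\frac D{D-1}$, whether or not there are short odd cycles.

This covers Cayley graphs generated by a conjugation-invariant set of
involutions: for $y=xs$, match $xsr$ with $x(srs)$. It also covers
triangle-free regular graphs in which any two vertices at distance $2$
have the same number $\nu\geq2$ of common neighbors. There the edges
between $F(x,y)$ and $N(x)\setminus\{y\}$ form a $(\nu-1)$-regular
bipartite graph, which has a perfect matching.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
In both versions, (i)$\Rightarrow$(ii) is Theorem~\ref{thm:main}, and
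(ii)$\Rightarrow$(iii) was shown in Section~\ref{sec:t}. Assume (iii) with
some $K\geq0$, let $D$ be the degree, and let $x\sim y$. Since no two
vertices have three common neighbors, the edges between
$N(x)\setminus\{y\}$ and $N(y)\setminus\{x\}$ form a partial matching. It
leaves the same number $r$ of unmatched vertices on each side.

Suppose $r\geq1$. Take $A=\{x\}$, and let $B$ be the set of unmatched
neighbors of $y$. Then $d(A,B)=2$ and $M_{1/2}=\{y\}$, so \eqref{eq:BM}
reads $0\geq\frac12\ln r+\frac K4$. Thus $r\leq1$, and $r=0$ if $K>0$.

Now couple $P_x$ and $P_y$ as follows. The masses at $x$ and $y$ stay in
place, the matched vertices move by $1$, and the unmatched ones move by at
most $3$. The cost is at most $(D-1+2r)/(D+1)$. Hence
$\kappa(x,y)\geq2(1-r)/(D+1)$, which gives (i).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:counter}.}\

\smallskip\noindent\emph{Nonconstant holding probability.}
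Let $L\geq2$. Let $m_0,\dots,m_L$ be \emph{any} positive weights with sum
$1$, and let $\bar\imath:=\sum_iim_i$. For a small $\varepsilon>0$, put
\[
c_i:=\varepsilon\sum_{j\leq i}(\bar\imath-j)m_j,\qquad
p_i:=\frac{c_i}{m_i},\qquad q_i:=\frac{c_{i-1}}{m_i}.
\]
Then $c_{-1}=c_L=0$, $c_i>0$ for $0\leq i<L$, and
$p_i-q_i=\varepsilon(\bar\imath-i)$. Choose $\varepsilon\leq1/2$ so small
that $p_i+q_i\leq1/4$ for all $i$.

On the path $\{0,\dots,L\}$, let the walk step up with probability $p_i$,
step down with probability $q_i$, and hold otherwise. It is reversible for
$m$. The monotone coupling shows that $W_1(P_i,P_{i+1})$ is the difference
of the means, namely $1-\varepsilon$. So $\kappa=\varepsilon>0$ on every
edge. Yet we may take $m_0=m_L$ close to $1/2$ and all other weights
arbitrarily small. Then \eqref{eq:BM} fails for $A=\{0\}$, $B=\{L\}$ and
$t=1/2$. It fails by an arbitrarily large amount, even if $M_{1/2}$ is
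enlarged to the whole complement of $A\cup B$.

\smallskip\noindent\emph{Triangles.}
In the previous example, replace each $i$ with a level consisting of two
vertices, each of measure $m_i$. Join distinct vertices whose levels differ
by at most $1$. From level $i$, the walk holds with probability $1/2$ and
jumps to the other vertex of its level with probability $1/2-p_i-q_i$. It
jumps to each vertex of level $i+1$ with probability $p_i/2$, and to each
vertex of level $i-1$ with probability $q_i/2$. This walk is reversible and
has constant holding probability.

For two vertices of level $i$ we have $W_1=p_i+q_i\leq1/4$. Now let $x$ be
at level $i$ and $y$ at level $i+1$, and leave the mass common to $P_x$ and
$P_y$ in place. What remains of $P_x$ lies at levels at most $i$, and what
remains of $P_y$ lies at levels at least $i+1$. Moving it costs the
difference of the mean levels, again $1-\varepsilon$. So
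$\kappa\geq\varepsilon$, and \eqref{eq:BM} fails as before.

This graph also contains cycles of length $5$. For an example with
triangles only, take the ball walk on the graph formed by three triangles
sharing one vertex $o$, which is the walk with $P_x$ uniform on
$\{x\}\cup N(x)$. To make the holding probability constant, let it instead
hold with probability $1/2$ everywhere, jump from $o$ to each other vertex
with probability $1/12$, and jump from any other vertex to $o$ with
probability $\eta$ and to its second neighbor with probability
$1/2-\eta$. Then $m(o)=12\eta$ if the other vertices have measure $1$.
Take $\eta=1/8$, so that $m(o)=3/2$. For an edge avoiding $o$ we have
$W_1=1/8$. For an edge $o\sim x$, remove the common mass from $P_o$ and
$P_x$. What remains of $P_o$ is a mass $3/8$ at $o$, at distance $1$ from
the triangle of $x$, and a mass $1/3$ on the other two triangles, at
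distance $2$. The cost is $3/8+2/3$, which exceeds $1$; so we use two
triangles instead of three. The walk then jumps from $o$ to each other
vertex with probability $1/8$, and $m(o)=8\eta$. With $\eta=1/8$ we get
$m(o)=1$. An edge avoiding $o$ has $W_1=1/8$, and an edge at $o$ has
$W_1=3/8+2\cdot\frac14=7/8$. So $\kappa\geq1/8$ on this graph, which has no
cycle of length $5$. If $A$ and $B$ are the two triangles with $o$ removed,
then $m(A)=m(B)=2$ and $m(M_{1/2})=m(o)=1$, so \eqref{eq:BM} fails.

\smallskip\noindent\emph{Cycles of length $5$.}
Take the ball walk on the Petersen graph, which has girth $5$ and diameter
$2$. For $x\sim y$, half of the mass of $P_x$ stays in place and the other
half moves by $2$, so $\kappa=0$. Let $A=\{x\}$ and
$B=N(y)\setminus\{x\}$. Then $M_{1/2}=\{y\}$, and $1<\sqrt2$ contradicts
\eqref{eq:BM}.

\smallskip\noindent\emph{The converse.}
On the path $\{0,1,2,3\}$, take the walk with holding probability $1/2$ and
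edge weights $1,1,2$. Its reversible measure is $m=(1,2,3,2)$. The mean
step is $0$ at vertex $1$ and $1/6$ at vertex $2$, so
$\kappa(1,2)\leq-1/6$. On the other hand, for
$c(x,y):=\sqrt{m(x)m(y)}$, condition \eqref{eq:hall} reads
$m(i-1)m(i+1)\leq e^{-K}m(i)^2$ for $i=1,2$. This holds with $K=\ln(4/3)$,
and Theorem~\ref{thm:hall} shows that the space is $K$-displacement convex.
\qed

\end{document}
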